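\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\hit{\mathcal{H}}

\begin{document}

\begin{center}
{\bfseries\LARGE Locally optimal distance matchings:\\[2mm] a proof by counting coins}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bfseries Abstract:}
Madarasi proved that a $d$-distance matching which cannot be enlarged by exchanging at most $l$ edges is within a factor $\varrho_l$ of the optimum, where $\varrho_1=3$, $\varrho_2=2$, $\varrho_3=9/5,\dots$ and $\varrho_l\to 3/2$. This paper gives a short, direct proof with the same constant for every $l$. The edges of the optimal solution pay coins to the edges of the locally optimal one by a greedy rule, and the bound follows by comparing what is paid with what is received. The argument needs no induction on $l$ and no auxiliary instance. With other coin values, it also proves the upper bound of Hurkens and Schrijver on set systems in which any $l$ sets have distinct representatives.
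\end{quote}

\section{Introduction}
Let $G=(S,T;E)$ be a bipartite graph with $S=\{s_1,\dots,s_n\}$, and let $d$ be a positive integer. Two distinct edges $s_it$ and $s_jt'$ \emph{conflict} if $i=j$, or if $t=t'$ and $|i-j|<d$. A \emph{$d$-distance matching} is a set of edges no two of which conflict, and the \emph{unweighted $d$-distance matching problem} asks for a largest one. For example, $S$ may be a sequence of shifts and $T$ a set of workers, each of whom must rest for $d-1$ shifts after working one. In the \emph{cyclic} version, $|i-j|$ is replaced with the distance of $i$ and $j$ along a cycle of length $n$.

\paragraph{Previous work}
The problem was introduced by Madarasi~\cite{M1}, who later showed it to be APX-hard~\cite{M2}. The main theorem of~\cite[Section~4.2]{M1} bounds the approximation ratio of $l$-locally optimal solutions by $\varrho_l$, where
\begin{equation}\label{eq:rec}
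\varrho_1=3,\qquad \varrho_2=2,\qquad
\varrho_l=\frac{4\varrho_{l-2}-3}{2\varrho_{l-2}-1}\quad\text{for } l\geq3.
\end{equation}
This yields a $(3/2+\epsilon)$-approximation algorithm. The proof extends the problem by loops, builds a new instance of the extended problem, and shows by analysing a minimal counterexample that the new instance is $(l-2)$-locally optimal.

The closest earlier result is due to Hurkens and Schrijver~\cite{HS}. Let $k\geq 3$, and consider $m$ subsets of a set $V$ such that each element lies in at most $k$ of them and any $l$ of them have a system of distinct representatives. They proved the best possible bounds
\begin{equation}\label{eq:HS}
\frac{m}{|V|}\leq\frac{k(k-1)^r-k}{2(k-1)^r-k}\quad\text{if } l=2r-1,
\qquad
\frac{m}{|V|}\leq\frac{k(k-1)^r-2}{2(k-1)^r-2}\quad\text{if } l=2r.
\end{equation}
For $k=3$ these are exactly the numbers $\varrho_l$, and Madarasi's theorem can be deduced from them. Citing~\eqref{eq:HS}, however, only moves the difficulty, since its proof is an induction of the same kind: the singletons are removed, the larger sets are padded with new elements, and the derived system is shown to satisfy the hypothesis for $l-2$.

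Longer exchanges give better ratios for unweighted set packing~\cite{H,CGM,C}. Recently, Wang, Yu and Yu~\cite{WYY} obtained a $(3/2+\epsilon)$-approximation for maximum-weight independent set in $K_{1,4}$-free graphs, a class that contains the conflict graphs of distance matching. Their algorithm is different, and their analysis does not give the constants $\varrho_l$.

\paragraph{Our results}
We prove Madarasi's theorem for every $l$, including its extension with loops, without using any of the above results. The whole work is in Lemma~\ref{lem:coins}, whose statement is the case $k=3$ of the Hurkens--Schrijver bound. Repeatedly removing a set that has only one element left is a familiar step in this area, see for example~\cite{HS,CGM}. The contribution of this paper is the payment rule attached to this step. It replaces the induction and the derived instances with a single invariant, and it treats odd and even $l$ together.

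\paragraph{Notation}
All graphs are finite. The set of neighbors of a node set $X$ is denoted by $N(X)$, and $u(X)=\sum_{a\in X}u(a)$ for a function $u$. For integers $c\geq0$ and $l\geq1$, let
\[
f(c)=\frac12+\frac14+\dots+\frac1{2^c}=1-2^{-c},
\qquad
\sigma_l=f(\lfloor l/2\rfloor)+f(\lceil l/2\rceil).
\]

\section{Local search}
This section states the theorem, proves the counting lemma behind it, and then derives the theorem and the approximation algorithm.

\begin{defn}
Let $M$ be a $d$-distance matching. An edge $e$ \textbf{hits} the edges of $M$ that conflict with it, and $\hit(X,M)$ is the set of edges hit by some member of $X\subseteq E$. We call $M$ \textbf{$l$-locally optimal} if $|\hit(X,M)|\geq|X|$ for each $d$-distance matching $X\subseteq E\setminus M$ with $|X|\leq l$.
\end{defn}

The theorem of~\cite{M1} is stated in the following more general setting. Our proof makes no use of the loops, and a reader interested only in distance matchings may take $R=\emptyset$.

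\begin{defn}\label{def:loops}
Let $R$ be a set of loops on the nodes of $S$, parallel loops allowed. Adding $R$ to a $d$-distance matching gives an \textbf{$(R,d)$-distance matching} $M$. An edge $st$ hits the edges of $M$ that conflict with it and the loops at $s$, whereas a loop hits itself and nothing else. Let $\hit_+(X,M)$ be the set of members of $M$ hit by some member of $X$. Given another $(R,d)$-distance matching $M^*$, we call $M$ \textbf{$l$-locally optimal with respect to $M^*$} if $|\hit_+(X,M)|\geq|X|$ for each $X\subseteq(M^*\setminus M)\cup R$ with $|X|\leq l$.\footnote{The definition printed in~\cite{M1} has $X\subseteq M^*\setminus M$, but the proof there applies it to sets containing loops, and we follow the proof. The two readings agree for $R=\emptyset$. If $X$ could not contain loops, then the theorem would fail for $l\geq3$: take one edge $st$, one loop at $s$, $M=R$ and $M^*=R\cup\{st\}$.}
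\end{defn}

\begin{thm}[Madarasi~\cite{M1}]\label{thm:main}
Let $l\geq1$, and let $M$ and $M^*$ be $(R,d)$-distance matchings. If $M$ is $l$-locally optimal with respect to $M^*$, then $|M^*|\leq\varrho_l|M|$.
\end{thm}

We use $\varrho_l$ in the closed form
\begin{equation}\label{eq:closed}
\varrho_l=1+\frac1{\sigma_l}.
\end{equation}
To verify it, note that $\sigma_1=1/2$, $\sigma_2=1$ and $\sigma_l=1+\sigma_{l-2}/2$ for $l\geq3$. The substitution $\varrho=1+1/\sigma$ turns $\frac{4\varrho-3}{2\varrho-1}$ into $1+\frac1{1+\sigma/2}$, so the right-hand side of~\eqref{eq:closed} satisfies~\eqref{eq:rec}.

\begin{lem}\label{lem:coins}
Consider a bipartite graph with node classes $A$ and $B$ in which each node of $B$ has degree at most $3$. If $|N(X)|\geq|X|$ for each $X\subseteq A$ with $|X|\leq l$, then $\sigma_l|A|\leq(\sigma_l+1)|B|$.
\end{lem}

\begin{proof}
Let $p=\lfloor l/2\rfloor$ and $q=\lceil l/2\rceil$. Give each node of $A$ an endless row of coins with the periodic values
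\[
\frac12,\ \frac14,\ \dots,\ \frac1{2^q},\quad \frac12,\ \frac14,\ \dots,\ \frac1{2^q},\quad\dots,
\]
to be spent from left to right. The first $l=q+p$ coins are worth $\sigma_l$. Any $c\leq q$ consecutive coins have distinct values, so they are worth at most $f(c)$.

Let $u(a)$ be the number of coins that $a\in A$ has spent so far. At the start, $u\equiv0$ and all nodes of $B$ are \emph{open}. The payments are made in two phases.

\begin{enumerate}
\item While some $a\in A$ has exactly one open neighbor $b$ and $u(a)<p$, do the following step. Set $c=u(a)+1$. Node $a$ pays coins to $b$ until $u(a)=l$, every other neighbor of $b$ pays $c$ coins to $b$, and $b$ is closed.
\item Each node of $B$ that is still open receives $q$ coins from each of its neighbors.
\end{enumerate}

The lemma follows from the next two statements, because the total value paid equals the total value received.

\medskip\noindent
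\emph{Each node of $B$ receives a value of at most $\sigma_l+1$.}
We use that $2f(c)=1+f(c-1)$ for $c\geq 1$. A node closed in Phase~1 gets coins number $c,\dots,l$ of $a$, and $c$ coins from each of at most two other nodes. Since $c\leq q$, these are worth at most
\[
\sigma_l-f(c-1)+2f(c)=\sigma_l+1.
\]
A node paid in Phase~2 gets at most $3f(q)=f(q)+f(q-1)+1\leq\sigma_l+1$, since $q-1\leq p$.

\medskip\noindent
\emph{Each node of $A$ spends at least $l$ coins, and hence a value of at least $\sigma_l$.}
We first show that throughout Phase~1,
\begin{equation}\label{eq:inv}
\text{if $X\subseteq A$ has fewer than $|X|$ open neighbors, then } |X|+u(X)>l.
\end{equation}
At the start, this is the hypothesis of the lemma. Consider a step with $a,b,c$ as above, and a set $X$ that has fewer than $|X|$ open neighbors after it. If $a\in X$, then $u(X)\geq l$ after the step, and we are done. If $b\notin N(X)$, then the step changes neither $u(X)$ nor the open neighbors of $X$. In the remaining case, $a\notin X$ and $b\in N(X)$. As $b$ was the only open neighbor of $a$, the set $X\cup\{a\}$ had at most $|X|$ open neighbors before the step. Applying~\eqref{eq:inv} to it, we get that $|X|+u(X)+c>l$ held before the step. During the step a member of $X$ pays $c$ coins to $b$, so $|X|+u(X)>l$ holds afterwards. This proves~\eqref{eq:inv}.

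Now take any $a\in A$ at the end of Phase~1. If it has no open neighbor, then $u(a)\geq l$ by~\eqref{eq:inv} with $X=\{a\}$. If it has exactly one, then $u(a)\geq p$ because Phase~1 has stopped, and $a$ spends $q$ more coins in Phase~2. If it has at least two, then it spends at least $2q\geq l$ coins in Phase~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=(M\cap M^*)\setminus R$. Take disjoint copies of $A=M^*\setminus C$ and $B=M\setminus C$, and join $a\in A$ to $b\in B$ if $a$ hits $b$. No member of $M^*$ hits an edge of $C$, therefore $N(X)=\hit_+(X,M)$ for each $X\subseteq A$. As $A=(M^*\setminus M)\cup R$, local optimality gives $|N(X)|\geq|X|$ whenever $|X|\leq l$.

An edge $s_it\in B$ is hit by at most three edges of $M^*$: one incident to $s_i$, one edge $s_jt$ with $i-d<j<i$, and one edge $s_jt$ with $i<j<i+d$. Indeed, any two edges of the same kind conflict. A loop at $s$ is hit only by itself and by the edge of $M^*$ at $s$, if there is one. Hence Lemma~\ref{lem:coins} applies, and by~\eqref{eq:closed},
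\[
|M^*|=|A|+|C|\leq\varrho_l|B|+|C|\leq\varrho_l|M|.\qedhere
\]
\end{proof}

\begin{cor}[\cite{M1}]\label{cor:alg}
Every $l$-locally optimal $d$-distance matching is a $\varrho_l$-approximate solution. For each fixed $\epsilon>0$, the unweighted $d$-distance matching problem has a polynomial-time $(3/2+\epsilon)$-approximation algorithm.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:main} with $R=\emptyset$ and an optimal $M^*$. For the second, choose an integer $r\geq1$ with $2^{-r}\leq\epsilon$, and let $l=2r$. By~\eqref{eq:closed},
\[
\varrho_l=\frac32+\frac1{2^{r+1}-2}\leq\frac32+\epsilon.
\]
Start from $M=\emptyset$. As long as some $d$-distance matching $X\subseteq E\setminus M$ satisfies $|\hit(X,M)|<|X|\leq l$, replace $M$ with the larger $d$-distance matching $(M\setminus\hit(X,M))\cup X$. There are at most $n$ such exchanges, each is found by trying $O(|E|^l)$ sets, and the final $M$ is $l$-locally optimal.
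\end{proof}

\begin{remark}
Theorem~\ref{thm:main} and Corollary~\ref{cor:alg} hold in the cyclic version as well. The only change is that the indices in the ranges $i-d<j<i$ and $i<j<i+d$ are read modulo~$n$.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{lem:coins} works for any degree bound $k\geq3$. Use the coin values $(k-1)^{-1},\dots,(k-1)^{-q}$, let $f(c)=\sum_{j=1}^c(k-1)^{-j}$, and define $\sigma_l=f(p)+f(q)$ as before. Then $(k-1)f(c)=1+f(c-1)$, so a closed node receives at most $\sigma_l-f(c-1)+(k-1)f(c)=\sigma_l+1$, and an open one at most $kf(q)\leq\sigma_l+1$. The rest of the proof does not involve the degrees. Summing the geometric series in $|A|\leq(1+1/\sigma_l)|B|$ gives both bounds in~\eqref{eq:HS}.
\end{remark}

\section{Conclusion}
We gave a direct proof of the bound $\varrho_l$ on the approximation ratio of $l$-locally optimal distance matchings, and of the Hurkens--Schrijver inequality behind it. The proof also explains the constants: each edge of the optimum that lies outside the local optimum pays its first $l$ coins, worth $\sigma_l$, and no edge receives more than $\sigma_l+1$. It would be interesting to know whether a similar payment rule can simplify the analysis of exchanges of logarithmic size~\cite{CGM,C}.

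\end{document}
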